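\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\spend}{\operatorname{spend}}
\newcommand{\rst}{\mathsf{reset}}
\newcommand{\sav}{\mathsf{save}}
\newcommand{\res}{\mathsf{restore}}

\title{Throttling Equilibria in Second-Price Auctions\\ Are PPAD-Hard with Two Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An advertising platform throttles a buyer by entering her into each auction with a probability chosen to meet her budget. Chen, Kroer and Kumar proved that finding a $\delta$-approximate throttling equilibrium in second-price auctions is PPAD-hard for some constant $\delta>0$, and Liu recently extended this to every $\delta<1$. Both reductions need an unbounded number of goods. We prove that the problem is PPAD-complete for every constant $\delta\in(0,1)$ even when the whole market has only \emph{two} goods. Both parameters are best possible: the problem is trivial for $\delta=1$, and with one good it can be solved in time polynomial in the input size and $\log(1/\delta)$. The result separates throttling from multiplicative pacing, whose exact equilibria can be computed in polynomial time for any fixed number of goods.
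\end{abstract}

\section{Introduction}

Platforms that sell advertising by auction usually manage their advertisers' budgets, and they have two standard ways of doing so. \emph{Pacing} scales down all bids of an advertiser. \emph{Throttling} leaves her bids alone and admits her to each auction at random. What she spends depends on how often her competitors are admitted, so the platform must solve an equilibrium problem to set the admission probabilities.

\citet{CKK} formalized this problem. For second-price auctions, they showed that finding a $\delta$-approximate throttling equilibrium is PPAD-complete for some constant $\delta>0$, and they asked whether natural assumptions on the bids make it tractable. Coarser approximation does not help: \citet{Liu} proved hardness for every constant $\delta<1$.

These reductions introduce new goods for every gadget. A good stands for a type of user, so it is natural to hope that a platform which sorts its users into a few types escapes the hardness. For pacing it does \citep{HYWL}. We show that for throttling two types already suffice for hardness.

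\subsection{Main Contributions}

\textbf{Two Goods:} For every constant $\delta\in(0,1)$, finding a $\delta$-approximate second-price throttling equilibrium is PPAD-complete in games with two goods (Theorem~\ref{thm:main}). Like that of \citet{Liu}, our reduction remains polynomial when $1-\delta$ is inverse polynomial in the size of the source instance. The positive bids in our instances are distinct, so tie-breaking plays no role. They have polynomially many bits but span an exponential range, and we make no claim about polynomially bounded bids. Each good necessarily receives many bids, so the theorem does not imply the hardness for three bids per good that \citet{CKK} obtain for small $\delta$.

\textbf{One Good:} With a single good, a $\delta$-approximate equilibrium can be found in time polynomial in the input size and $\log(1/\delta)$ (Theorem~\ref{thm:one}). The two theorems together determine the complexity of the problem for every fixed number of goods and every fixed $\delta\in(0,1)$.

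\subsection{Comparison of Pacing and Throttling}

\citet{CKK} and \citet{Liu} found that pacing and throttling have closely parallel computational properties. Table~\ref{tab} shows that the parallel ends when there are few goods. A pacing equilibrium is largely determined by the highest bid on each good, which leaves a search in constant dimension. Under throttling every bidder can win with positive probability, so every position in the ranking of bids can carry information.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Goods} & \textbf{Throttling} & \textbf{Pacing}\\ \hline
One & Polynomial time (Theorem~\ref{thm:one}) & Polynomial time \citep{HYWL}\\ \hline
Fixed, at least two & PPAD-hard (Theorem~\ref{thm:main}) & Polynomial time \citep{HYWL}\\ \hline
Unbounded & PPAD-hard \citep{Liu} & PPAD-hard \citep{Liu}\\ \hline
\end{tabular}
\caption{Second-price equilibria with any constant approximation parameter in $(0,1)$.}\label{tab}
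\end{table}

\subsection{Additional Related Work}

\citet{Shimizu} and \citet{HLY} proved that computing an exact second-price throttling equilibrium is FIXP-complete. Their instances have at most three bids per good, and hence many goods.

The closest work in spirit is that of \citet{HLN}, who prove PPAD-hardness for autobidding in a single generalized second-price auction in which each bidder enters many items. They isolate gadgets by placing them at geometrically separated scales of one ranking, and they use Gray codes to limit how far information travels in one direction. We use both ideas. Our buyers, however, appear only once in each of two rankings, so at most two signals can travel up the rankings at any point. Most of our work goes into overcoming this restriction.

We borrow three further ideas. Amplifying a signal through the joint absence of many bidders is the principle behind the blockers of \citet{Liu}. Three-valued logic in PPAD reductions is familiar from \citet{DFHM}, and we control undetermined values with the hazard-free circuits of \citet{IKLLMS}. Finally, laying out End-of-Line in two exponentially long dimensions, here time and memory, goes back to \citet{CD}.

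\section{Model}

We use the model of \citet{CKK}. A \emph{throttling game} has $n$ buyers, $m$ goods, bids $b_{ij}\ge0$ and budgets $B_i>0$, given as rationals in binary. Buyer $i$ participates with probability $\theta_i$, independently of the others. Each good goes to its highest participating bidder, who pays the next participating bid, or zero if there is none. Ties are broken by a fixed order. The expected expenditure of buyer $i$ is therefore
\[
\spend_i(\theta)=\theta_i\sum_{j}W_{ij}E_{ij},
\]
where $W_{ij}$ is the probability that nobody ranked above $i$ on good $j$ participates, and $E_{ij}$ is the expected highest participating bid ranked below $i$.

\begin{definition}[Approximate Throttling Equilibrium]
A vector $\theta\in[0,1]^n$ is a \emph{$\delta$-approximate throttling equilibrium} if every buyer $i$ satisfies:
\begin{enumerate}
\item $\spend_i(\theta)\le B_i$;
\item $\spend_i(\theta)\ge(1-\delta)B_i$ or $\theta_i\ge1-\delta$.
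\end{enumerate}
\end{definition}

The conditions weaken as $\delta$ grows. \citet{CKK} proved that such a vector always exists, and that finding one is in PPAD for every $\delta>0$.

\section{Throttling with One Good}

With one good, we can guess how often the auction reaches the highest unthrottled buyer and solve for the buyers above her one at a time. The guess is then corrected by bisection.

\begin{theorem}\label{thm:one}
For $m=1$, a $\delta$-approximate throttling equilibrium can be computed in time polynomial in the input size and $\log(1/\delta)$.
\end{theorem}

\begin{proof}
Buyers who bid zero get $\theta_i=1$ and can be ignored. Number the others by rank, so that $b_1\ge\dots\ge b_n>0$. Put $B_i'=(1-\delta/2)B_i$, $w_k=B'_k/b_{k+1}$ for $k<n$, and $w_n=1$. Given $k\in[n]$ and $w\in[0,w_k]$, set $\theta_k=\dots=\theta_n=1$, $W_k=w$ and $E_{k-1}=b_k$. For $i=k-1,\dots,1$ set
\[
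W_i=W_{i+1}+B_i'/E_i,\qquad \theta_i=B_i'/(E_iW_i),\qquad E_{i-1}=\theta_ib_i+(1-\theta_i)E_i .
\]
Let $\Psi_k(w)=W_1$. We have $W_{i+1}=(1-\theta_i)W_i$ for $i<k$. Hence, if $W_1>0$, each buyer $i<k$ spends $B'_i/W_1$, buyer $k$ spends at most $B'_k/W_1$, and the others spend nothing.

Since $\Psi_{k+1}(0)=\Psi_k(w_k)$, these functions concatenate to a continuous function that goes from $\Psi_1(0)=0$ to $\Psi_n(w_n)\ge1$. For $i<k$ we have $E_i\in[b_n,b_1]$ and $W_i\ge B_i'/b_1$. So the recursion has Lipschitz constant $2^{\mathrm{poly}}$ and can be evaluated to polynomially many bits in polynomial time. Bisection finds a point with $|W_1-1|\le\delta/8$. There each buyer $i<k$ spends between $(1-5\delta/8)B_i$ and $(1-3\delta/8)B_i$, and each buyer $i\ge k$ spends at most $(1-3\delta/8)B_i$. Rounding $\theta_1,\dots,\theta_{k-1}$ to polynomially many bits changes the expenditure of each buyer $i$ by less than $\delta B_i/4$.
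\end{proof}

\section{Throttling with Two Goods}

We now state the main result.

\begin{theorem}\label{thm:main}
For every constant $\delta\in(0,1)$, finding a $\delta$-approximate throttling equilibrium of a second-price throttling game with two goods is PPAD-complete. The reduction from End-of-Line runs in time polynomial in the size of its input and $1/(1-\delta)$.
\end{theorem}

We begin with an informal account. If the bids on a good are spread far apart, a buyer's price is set almost entirely by the buyers just below her. So each good passes one number \emph{up} its ranking. A buyer who bids high on one good and low on the other passes a number \emph{down}, and there can be many such buyers. The difficulty is that reading a downward signal occupies one of the two upward channels. Wherever the market computes, only one number can travel upward.

We get around this by letting parts of the market be switched off, which frees the second channel. The proof has three steps. We define a PPAD-hard system of switchable controllers, implement it by a program with two registers, and turn the program into a market with one good per register. The three corresponding lemmas are proved in Appendix~\ref{app}.

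\subsection{Ladders}

A ladder is a vertical chain of controllers, with smaller indices at the top. Controller $k$ receives $y_k$ from below and passes $z_k$ upward. When it is on, it holds $y_k$ at a target computed from the values above it. When it is off, it lets two numbers through. The top controllers will hold the bits of a clock, and the others will hold a memory word.

Fix $\eta=10^{-3}$. The \emph{test} $[z>c]$ has value $1$ if $z\ge c+\eta$, value $0$ if $z\le c-\eta$, and value $\bot$ otherwise. The test $[z<c]$ is its negation. Circuits use OR, NOT and constants, with AND defined by De Morgan's law. An OR has value $1$ if some input is $1$, value $0$ if both inputs are $0$, and value $\bot$ otherwise. The negation of $\bot$ is $\bot$. We call $0$ and $1$ \emph{definite}.

\begin{definition}[Ladder]
A \emph{ladder} consists of integers $q,N\ge2$, circuits $\Phi_k$ for $-q<k\le N$, and circuits $\Sigma_k$ for $1\le k\le N$. The inputs of $\Phi_k$ are tests on variables $z_i$ with $i\le k$, and those of $\Sigma_k$ are tests on variables $z_i$ with $i\le0$. All thresholds are integers in $[0,20N]$. Controller $k$ is \emph{on} if $k\le0$ or $\Sigma_k=1$, and \emph{off} if $\Sigma_k=0$.

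Let $R=200N$, let $e(z)$ be $z$ minus the point of $[8-R,8+R]$ nearest to $z$, and write $x_k=z_k-20k$. A \emph{solution} consists of reals $y_k,z_k$ for $-q<k\le N$, together with $f_1,\dots,f_N$ and $h_0,\dots,h_N$, that satisfy each of the following relations up to an additive error $\eta$.
\begin{enumerate}[label=(L\arabic*)]
\item $y_N=4$, and $y_k=z_{k+1}$ for $k<0$.
\item For $k\ge1$, $h_{k-1}=\min(z_k,f_k)-20k+4$ and $y_{k-1}=\max(|x_k|,h_{k-1})$.
\item If $k$ is on, then $y_k=s_k+e(z_k)$ for some $s_k\in[1,8]$, where $s_k=8$ if $\Phi_k=0$ and $s_k=1$ if $\Phi_k=1$. If also $k\ge1$, then $f_k\ge z_k$.
\item If $k$ is off, then $z_k=y_k$ and $f_k=h_k$.
\item If $k\ge1$ and $\Phi_k=0$, then $y_k$ lies between $8$ and $z_k$, whatever the value of $\Sigma_k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ladder}
Given an End-of-Line instance, one can construct a ladder in polynomial time such that, in any solution of the ladder, the signs of $x_1,\dots,x_N$ spell out a solution of the instance.
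\end{lemma}

\subsection{Two-Register Programs}

The next model describes what a market with two goods can compute. Two registers flow forward through a list of instructions, and wires flow backward. We picture the list as running upward, so ``later'' and ``above'' mean the same thing.

\begin{definition}[Program]
A \emph{program} has positive integer parameters $\eps\le\Omega$, a parameter $\mu\in(0,1)$, and a list of instructions on registers $P$ and $Q$, which start at $0$. At most $\Omega$ instructions are \emph{pulses}, and each pulse has a \emph{mass} in $[0,1]$. In any instruction, $\omega\in[0,\Omega]$ denotes the total mass of the later pulses. The instructions are as follows, where $c$ is an integer.
\begin{itemize}
\item $P\gets P+c$, \ $P\gets\omega-P$, \ $P\gets\max(P,\omega-P)$, \ $Q\gets Q+c$, \ $Q\gets-Q$.
\item \emph{Send:} put the value of a register on a new wire.
\item $P\gets\max(P,u)$ or $Q\gets\max(Q,u)$, where $u$ is an integer or a wire sent from the other register by a later instruction.
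\item \emph{Capped send:} set $Q\gets\min(Q,0)$ and put the result on a new wire.
\item \emph{Pulse:} $P\gets\max(\min(P,\omega-2\Omega),u)$, where $u$ comes from a later capped send. The mass is at least $\mu$ if $Q\ge0$ just before that send, and at most $1/\Omega$ if $Q\le-2\Omega$ just before it.
\end{itemize}
Each wire is used at most once. A \emph{run} assigns masses to the pulses, and values in $[-\infty,\infty]$ to the wires and to the registers at each step. The mass conditions must hold exactly. Each assignment to a register or wire must hold up to an error $\eps$, and a send may also disturb its register by $\eps$. We measure the size of a program with $\Omega$ and all constants written in unary.
\end{definition}

\begin{lemma}\label{lem:program}
Given a ladder, $\eps$ and $\mu$, one can construct a program and an integer $D$, in time polynomial in the size of the ladder, $\eps$ and $1/\mu$, such that every run yields a solution of the ladder. In this solution, $Dz_k$ is the value of $P$ at a designated step.
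\end{lemma}

\subsection{From Programs to Throttling Games}\label{sec:game}

Informally, a register is the logarithm of a suitably scaled price. A throttled buyer participates in inverse proportion to what she would pay, so on this scale she performs a negation. Almost all buyers participate very rarely. Each pulse has one buyer on good 1 who may participate often, and $2^{-\omega}$ is the probability that none of these buyers above the current position participates.

Let $\rho=2^{-\lambda}$ for an integer $\lambda\ge1$. The game $\mathcal I$ is arranged in \emph{layers}. A layer is an ordered set of buyers on one good, and the layers have distinct heights $1,2,\dots$. The members of the layer of height $h$ place increasing bids in $[\Gamma^h,2\Gamma^h)$ on its good. All other bids are zero.

For a buyer $i$, consider the highest layer that contains a positive bid ranked below a positive bid of $i$ on the same good. The members of this layer ranked below $i$ form her \emph{source}. If the layer has height $h$, her budget is $\beta_i\Gamma^h$, with $\beta_i\le1$ specified below. We set $\Gamma=8/(\rho\min_i\beta_i)$.

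Let $G$ be $2\Omega+\eps$ plus the largest absolute value of a constant in the program. Put $F=(n+3)G$ and $\sigma=3F$, where the number $n$ of buyers depends only on the list of instructions. Let $c_0$ be a large constant multiple of $\lambda$. The \emph{signal} of buyer $i$ is $\nu_i=\sigma+\log_2\theta_i$, and the \emph{value} of a layer is its largest signal.

A \emph{constant buyer} for $c$ has $\beta=2^{c-\sigma}$. A \emph{reader} with offset $c$ has $\beta=2^{c-2\sigma}$, and offsets are $0$ unless stated otherwise. The lowest layer of each good is a constant buyer for $0$. Then come the layers of the instructions, in program order, on good 1 for $P$ and on good 2 for $Q$. From the bottom up, each of these layers contains a new reader, a new constant buyer for $-F$ called its \emph{floor}, and at most one \emph{extra} member.
\begin{itemize}
\item $P\gets\omega-P$ and $Q\gets-Q$ take one layer. Adding $c$ takes two layers, the second with offset $c$.
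\item A send takes two layers. The reader of the second is the buyer of the wire. For a capped send, the first layer also has an extra constant buyer for $0$.
\item A maximum with $u$ takes two layers. The extra member of the second is the buyer of the wire $u$, or a constant buyer for $u$. For $P\gets\max(P,\omega-P)$ it is another new reader.
\item A pulse takes six layers. The first has an extra constant buyer for $2\Omega$, and the second has the buyer of $u$ as its extra member. The readers of the fourth and fifth have offset $\sigma-c_0$, and the floor of the fourth is for $\sigma-c_0-F$ instead of $-F$. The reader of the fourth layer is called \emph{big}.
\end{itemize}
Finally, there are three \emph{anchors} $a_1,a_2,a_3$ with $\beta=\rho^{10}$. Above all other layers, in increasing height, we put layers $\{a_3\},\{a_2\},\{a_1\}$ on good 1 and $\{a_1\},\{a_3\}$ on good 2. Each constant buyer used on one good is also added to the top layer of the other good, above its anchor.

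\begin{lemma}\label{lem:game}
There are an integer $\eps=O(\lambda)$ and a number $\mu=\rho^{O(1)}$ such that the following holds for every program with these parameters. Each $(1-\rho)$-approximate throttling equilibrium of $\mathcal I$ yields a run in which every finite register value is the value of the corresponding layer.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in PPAD is due to \citet{CKK}. For hardness, let $\rho$ be the largest power of two that is at most $\min(1-\delta,1/2)$, and apply Lemmas~\ref{lem:ladder}, \ref{lem:program} and~\ref{lem:game}. The number of layers, $\sigma$ and $\log\Gamma$ are polynomial in the input size and $1/\rho$, so $\mathcal I$ can be written down in polynomial time. A $\delta$-approximate equilibrium is also $(1-\rho)$-approximate, so it yields a solution of the ladder. The sign of each $x_k$ is found by comparing the largest $\theta_i$ in a designated layer with a power of two.
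\end{proof}

\section{Conclusion and Future Work}

Second-price throttling equilibria are easy to approximate with one good, and PPAD-hard to approximate to any nontrivial constant with two. Unless PPAD is solvable in polynomial time, limiting the number of user types therefore does not let a platform guarantee fast convergence of throttling. It would be interesting to know whether exact equilibria are FIXP-complete with two goods, and whether a polynomial-time algorithm exists for a fixed number of goods when bids and budgets lie in a polynomial range.

\appendix
\section{Appendix: Missing Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:ladder}}

An End-of-Line instance describes a loopless directed graph on $\{0,1\}^\ell$ by circuits that compute neighbours. All in- and out-degrees are at most one, and $0^\ell$ has out-degree one and in-degree zero. A solution is another vertex whose two degrees differ. This problem is PPAD-complete \citep{Pap}.

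We encode the graph as an exponentially long sequence of moves on a set of words. A solution of the ladder will have to point to a time and a word at which the rules for moves are broken.

A \emph{resolution} of a three-valued input replaces each $\bot$ by $0$ or $1$. We need the following case of a result of \citet[Section 5]{IKLLMS}, and include a proof for completeness.

\begin{lemma}\label{lem:hazard}
A Boolean circuit $C$ can be converted in polynomial time into a circuit with the following property. If an input has at most two entries $\bot$, and $C$ has the same value on all its resolutions, then the new circuit outputs that value.
\end{lemma}

\begin{proof}
Let $U$ be a set of at most four inputs. For each partial assignment $\alpha$ to $U$, take the AND of the literals of $\alpha$ and of all copies of $C$ in which $U$ is fixed to a completion of $\alpha$. The OR $C_U$ of these terms has the property whenever $U$ contains all entries $\bot$. Now take $\bigwedge_S\bigvee_{S'}C_{S\cup S'}$ over sets $S,S'$ of at most two inputs. If the common value is $1$, every OR has a term equal to $1$, obtained by letting $S'$ be the set of entries $\bot$. If it is $0$, letting $S$ be that set gives an OR equal to $0$.
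\end{proof}

\paragraph{Tokens.}
Let $N=2\ell+4$. We maintain a set $X\subseteq\{0,1\}^N$ of \emph{tokens}. For a word $p$ and $j\in\{0,1,2\}$ with $|p|+1+j\le N$, call the words $p\,0\,0^j$ and $p\,1\,0^j$ \emph{adjacent}. Let $Z(p,j)$ be the set of words of length $N$ that begin with one of them. The set $X$ is \emph{$(p,j)$-symmetric} if $X\cap Z(p,j)$ is invariant under flipping letter $|p|+1$. A \emph{$(p,j)$-move} replaces one $(p,j)$-symmetric set by another that agrees with it outside $Z(p,j)$.

Let $\alpha,\alpha',\alpha''$ be distinct words with $\alpha'$ adjacent to the other two. Suppose that $\alpha r$ is the only token beginning with any of them. One move adds $\alpha'r$ and $\alpha''r$, and a second deletes $\alpha r$ and $\alpha'r$. We say that the token \emph{slides} to $\alpha''r$. Slides are reversible and preserve the parity of the number of ones.

For a vertex $v$, put $v_{\ell+1}=0$ and $\bar v=1v_11v_2\cdots1v_{\ell+1}$. Let $v^+=\bar v\,0\,\pi$ and $v^-=\bar v\,1\,\pi$, where the bit $\pi$ gives $v^+$ even parity.

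We claim that if all tokens have the form $v^\pm$, then a token $u^+$ can be carried to $0^N$ in $O(N)$ slides. For $i=\ell+1,\dots,1$, let $p=1u_1\cdots1u_{i-1}$. At stage $i$ the token begins with $p\,1u_i0$. Slide it along $p100,p000,p001$ if $u_i=0$, and along $p110,p100,p000$ if $u_i=1$. It then begins with $p0$, as the next stage requires. No other token interferes, because the others have ones in positions $1,3,\dots,2\ell+1$ and none begins with $\bar u0$. After stage $1$, ours is the only token that begins with $0$. Slides within the paths $p'01,p'00,p'10,p'11$ now flip any two consecutive letters after the first. As its parity is even, the token reaches $0^N$. By reversing the procedure, we can carry it on to any vacant $v^+$.

Start from $X=\{0^N\}$ and carry the token to $(0^\ell)^+$. Then process the vertices $u$ in lexicographic order, one per round. If $u$ has an outgoing edge $(u,v)$, do the following.
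\begin{enumerate}
\item If $u^+\notin X$, add $u^+$ and $u^-$ by a $(\bar u,0)$-move.
\item Carry the token $u^+$ to $v^+$.
\item If $v^-\in X$, delete $v^+$ and $v^-$ by a $(\bar v,0)$-move.
\end{enumerate}
Define the balance of a vertex as its number of processed incoming edges minus its number of processed outgoing edges, plus one for $0^\ell$. By induction, between rounds $X$ consists of $v^+$ for the vertices of balance $1$ and $v^-$ for those of balance $-1$. The steps are legal because, before the round, $u$ has balance $0$ or $1$ and $v$ has balance $0$ or $-1$. After the last round, every token is $v^\pm$ for a solution $v$.

\paragraph{The schedule.}
We list states $(X_t,L_t,O_t)$, where $L_t$ is a set of words and $O_t$ is a set of controllers. State $0$ is $(\{0^N\},\{0^{k-1}1:1\le k<N\},\emptyset)$, and state $1$ is $(\{0^N\},\emptyset,\emptyset)$. Each $(p,j)$-move from $X$ to $X'$ is spelled out as
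\[
(X,\emptyset,\emptyset),\ (X,\emptyset,I),\ (X,\{p\},I),\ (X',\{p\},I),\ (X',\emptyset,I),\ (X',\emptyset,\emptyset),
\]
where $I=\{|p|+1,\dots,|p|+j\}$. We repeat states so that all rounds have the same polynomial length. After the last round, a \emph{clearing step} leads to $(\emptyset,\emptyset,\emptyset)$. All later states are $(\emptyset,\{\text{empty word}\},\emptyset)$. Choose a polynomial $q$ so that this last state is reached by time $2^{q-1}$. Balances are easy to compute, so membership in $X_t$, $L_t$ and $O_t$ can be decided in polynomial time from $t$.

For $t'\in\{t,t+1\}$, write $L=L_t\cup L_{t'}$ and $O=O_t\cup O_{t'}$. The following hold by construction.
\begin{enumerate}[label=(S\arabic*)]
\item $L$ is a prefix-free set of words shorter than $N$, and $O$ consists of at most two consecutive integers in $[1,N-1]$.
\item For each $p\in L$ there is $j\le2$ such that $O_t=O_{t'}=\{|p|+1,\dots,|p|+j\}$ and both $X_t$ and $X_{t'}$ are $(p,j)$-symmetric.
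\item If $X_t\ne X_{t'}$, then either this is the clearing step and $L=\emptyset$, or $L_t=L_{t'}=\{p\}$ and the two sets agree outside $Z(p,j)$.
\end{enumerate}

\paragraph{The ladder.}
The \emph{clock bits} are $[z_k<4]$ for $k=1-q,\dots,0$. They encode a time $t$ in the reflected binary Gray code, most significant bit first. The \emph{digits} are $w_k=[z_k<20k]$ for $1\le k\le N$. For $k<0$, let $\Phi_k=[z_k>2]\wedge[z_k<6]$. The other circuits are obtained by applying Lemma~\ref{lem:hazard} to the predicates
\[
\Phi_k:\ w_1\cdots w_k\in L_t\quad(0\le k<N),\qquad \Phi_N:\ w\notin X_t,\qquad \Sigma_k:\ k\notin O_t .
\]

Fix a solution. We omit the errors from the notation. Relation (L3) stops them from accumulating along the ladder, and each relation derived below holds to within $0.1$. By (L2) and (L3), for $k\ge1$,
\begin{equation}\label{eq:fold}
y_{k-1}-4\le|x_k|\le y_{k-1},\qquad\text{and}\qquad y_{k-1}=\max(|x_k|,x_k+4)\ge2\ \text{ if $k$ is on.}
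\end{equation}

\emph{Case 1: $e(z_0)<0$.} By (L1) and (L3), $e(z_k)<0$ for all $k\le0$. All clock bits are $1$, so $t\ge2^{q-1}$. Then $\Phi_0=1$ gives $y_0\le1$. Controller $1$ is on, so this contradicts \eqref{eq:fold}.

\emph{Case 2: $e(z_0)>0$.} In the same way all clock bits are $0$. So $t=0$, all controllers are on, and $y_0\ge8$. Suppose that $w_1\cdots w_{k-1}=0^{k-1}$ and $y_{k-1}\ge8$. Then $|x_k|\ge4$, so $w_k$ is definite. If $w_k=1$, then $e(z_k)\le0$ and $\Phi_k=1$, so $y_k\le1$. This contradicts \eqref{eq:fold} if $k<N$, and (L1) if $k=N$. Hence $w_k=0$, $e(z_k)\ge0$ and $\Phi_k=0$, so $y_k\ge8$. By induction $y_N\ge8$, a contradiction.

\emph{Case 3: $e(z_0)=0$.} If some clock bit is $\bot$, let $k$ be the first such index. Then $z_k,z_{k+1},z_{k+2},\dots$ are $4,1,8,8,\dots$, so the bits after it are $1,0,0,\dots$. The two resolutions are consecutive Gray codewords. Thus at most one clock bit is $\bot$, and the clock resolves to times $t$ and $t'\in\{t,t+1\}$.

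Call $k\ge0$ \emph{marked} if $w_1,\dots,w_k$ are definite and form a word of $L$. By (S1) and (S2), at most one index is marked, and it is not in $O$. Controllers outside $O$ are on. We prove by induction on $k\ge0$ that
\begin{enumerate}[label=(\alph*)]
\item if $k\notin O$, then $e(z_k)=0$, so $y_k=s_k\in[1,8]$;
\item if $k<N$ is unmarked, then $\Phi_k=0$ and $y_k\ge8$, so $w_{k+1}$ is definite.
\end{enumerate}
By induction, a digit among $w_1,\dots,w_k$ can be $\bot$ only if it directly follows the marked index. So Lemma~\ref{lem:hazard} applies to $\Phi_k$. If $k<N$ is unmarked, then no resolution of $w_1\cdots w_k$ lies in the prefix-free set $L$, and hence $\Phi_k=0$. For the numerical claims, the case $k=0$ is immediate. For $k\ge1$, let $i-1$ be the last index before $k$ that is not in $O$. Then $k\le i+2$ and $y_{i-1}\le8$. Applying \eqref{eq:fold} and (L5) up to index $k$ gives
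\begin{align*}
&z_i\in[20i-8,\,20i+8];\\
&y_i\in[8,\,20i+8]\ \text{ and }\ z_{i+1}\in[12,\,40i+28]&&\text{if } i\in O;\\
&y_{i+1}\in[8,\,40i+28]\ \text{ and }\ |z_{i+2}|\le60i+68&&\text{if } i,i+1\in O.
\end{align*}
Together with (L3), this proves (a) and (b). By (L4) it also shows that $y_k\ge12$ whenever $k$ is off.

By (a), $s_N=y_N=4$, so $\Phi_N=\bot$. By Lemma~\ref{lem:hazard},
\begin{equation}\label{eq:star}
\text{the truth of ``$w\in X_t$'' is not the same for all resolutions of the clock and the digits.}
\end{equation}

Suppose that $k-1$ is marked, with word $p$, and take $j$ from (S2). Controllers $k,\dots,k+j-1$ are off, and $k+j$ is on. Put $\gamma_i=\max(z_i-f_i,0)$, so that $h_{i-1}=x_i+4-\gamma_i$. Then $\gamma_{k+j}=0$, and for $k\le i<k+j$,
\[
\gamma_i=y_i-h_i=\max\bigl(|x_{i+1}|-x_{i+1}-4+\gamma_{i+1},\,0\bigr),\qquad|x_{i+1}|\ge8 .
\]
If $w_{k+1}\cdots w_{k+j}=0^j$, then $\gamma_k=0$, so $s_{k-1}=y_{k-1}\ge2$ and $\Phi_{k-1}\ne1$. Hence $p\notin L_t\cap L_{t'}$, and $X_t=X_{t'}$ by (S3). Only $w_k$ can be $\bot$, and by symmetry its resolution does not affect membership. This contradicts \eqref{eq:star}.

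Otherwise some $w_{i+1}=1$ with $k\le i<k+j$. This gives $\gamma_i\ge12$, and so $\gamma_k\ge8$. Then $|x_k|=y_{k-1}\ge1$, so $w$ is definite. It lies outside $Z(p,j)$, and (S3) again contradicts \eqref{eq:star}.

So no index is marked. Then $w$ is definite, has no prefix in $L$, and belongs to exactly one of $X_t$ and $X_{t'}$. By (S3) this is the clearing step, and $w=v^\pm$ for a solution $v$. \qed

\subsection{Proof of Lemma~\ref{lem:program}}

The program is built from \emph{cells}. An open cell saves $P$ in $Q$, uses $P$ for a computation, and restores it. A closed cell leaves both registers alone. We must also show that a cell between these two states does little harm.

\paragraph{Parameters.}
Let $\eta_0=\eta/10$. Let $M$ be a large enough polynomial in the size of the ladder. It should exceed the total number of logical gates, boosters, shifts and folds described below, and also $(q+N)(2R+20N+20)$. For a large absolute constant $C$ divisible by $10^4$, put
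\begin{gather*}
\Omega=MK\eps,\qquad D=CM\Omega,\qquad Y=MD,\\
J_1=\lceil12Y/(K\mu)\rceil,\qquad H_1=10(J_1\Omega+Y),\qquad M_1=6MJ_1,\\
J_2=\lceil200(M_1+1)H_1/(K\mu)\rceil,\qquad H_2=10(J_2\Omega+Y).
\end{gather*}
The numbers $J_1$ and $J_2$ do not depend on $K$. So we may set $K=\max(J_1,J_2,\lceil C\eps/\mu\rceil)$, and all parameters are polynomially bounded.

The program will have at most $MK$ pulses and $O(MK)$ instructions. Hidden constants do not depend on $C$. For fixed masses, every instruction is $1$-Lipschitz in the maximum norm, so the instruction errors along a computation add up to $O(\Omega)$. We suppress these errors except where a finer count is needed.

\paragraph{Cells.}
We can add a constant to a wire by shifting the receiving register before and after its use. We can send expressions such as $c-Q$ or $\omega-P+c$ by transforming the register, sending, and transforming back. An operation such as $Q\gets\max(Q,P)$ uses a wire sent immediately afterwards.

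A cell has a range $H\in\{H_1,H_2\}$ and a \emph{switch} $g$. The switch is a constant, or else $-g$ is supplied on wires sent from $P$. The cell is \emph{open} if $g\le-20H$ and \emph{closed} if $g\ge20H$. Define
\begin{align*}
\rst(g)&:\quad Q\gets\min(\max(Q,10H),g),\\
\sav&:\quad\rst(g);\ \ Q\gets\max(Q,P),\\
\res(c)&:\quad P\gets\max(\omega-P,\,c-Q).
\end{align*}
The inputs $v,v_1,v_2$ of a cell are constants or wires sent from $P$. There are three kinds of cell.
\begin{itemize}
\item \emph{Gate:} $\sav$; $P\gets\max(P,u)$; send as many copies of $P-3H$ and $\omega-P+3H$ as are needed (the outputs); $\res(\Omega)$; $\sav$; $\res(\Omega)$; $\rst(g+10H)$; $Q\gets\max(Q,v_1,v_2,-H)$; send $u=3H-Q$.
\item \emph{Amplifier:} $\sav$; $P\gets P-3H$; $K$ pulses; $P\gets P+3H$; $\res(\Omega)$; $\sav$; $\res(\Omega)$; $\rst(g+10H)$; $Q\gets-\max(Q,v,-H)$; $K$ times, $Q\gets Q+3\eps$ followed by a capped send that feeds one of the pulses; $Q\gets-Q$.
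\item \emph{Shift by $-s$}, where $\Omega\le s\le Y$: $\sav$; $Q\gets\max(Q,v)$; $\res(s)$; $P\gets\omega-P$. A shift by $+s$ is the same with $P\gets\omega-P$ added at both ends.
\end{itemize}

\begin{lemma}\label{lem:cell}
Suppose that a cell starts with $P=a$, where $|a|\le Y$. The following hold whatever the values of $Q$ and of the wires.
\begin{enumerate}[label=(\roman*)]
\item A gate or amplifier changes $P$ by at most $\Omega$, and not at all if it is open or closed. The outputs of a gate have absolute value at most $5H$.
\item An open gate with $|v_1|,|v_2|\le H$ outputs $-\max(v_1,v_2)$ and $\omega+\max(v_1,v_2)$.
\item An open amplifier has total mass at least $K\mu$ if $v\le-10\Omega$, and at most $1$ if $v\ge10\Omega$.
\item A shift changes $P$ by a quantity between $0$ and its nominal amount. The change is $0$ if the cell is closed or $v\ge3Y$. It is within $\Omega$ of the nominal amount if the cell is open and $v\le-3Y$.
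\item Suppose that the inputs are at most $7H$ and the cell starts with $Q=b$. It ends with $-H\le Q\le\max(b,10H)$. It ends with $Q\le7H$ if it is open, and with $Q=b$ if it is closed and $b\in[10H,20H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
After $\sav$ we have $Q\ge P$. Equality holds if $g\le-2H$, and $Q\ge10H$ if the cell is closed. Thus $\sav$ followed by $\res(\Omega)$ maps $a$ into $[\omega-a,\Omega-a]$. The result is $\Omega-a$ if $g\le-2H$, and $\omega-a$ if the cell is closed.

The instructions inside the first such pair do not alter its result. If $g\ge-2H$, the last reset leaves $Q\ge8H$. Then $u\le-5H$ in a gate, and the pulse wires are at most $-7H$ in an amplifier, so $P$ is unaffected. If $g\le-2H$, those instructions can only raise $P$, and the restore still gives $\Omega-a$. Applying the pair twice proves the first part of (i). The second part follows from $u\le4H$.

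In an open cell the last reset leaves $Q\le-10H$. So in (ii) we have $u=3H-\max(v_1,v_2)>a$, which gives the stated outputs. In (iii), if $v\le-10\Omega$, every capped send finds $Q\ge0$, because the increments $3\eps$ outweigh the errors. If $v\ge10\Omega$, every capped send finds $Q\le-10\Omega+5K\eps+O(\eps)\le-2\Omega$, so the total mass is at most $K/\Omega\le1$.

A shift by $-s$ ends with $P=\min(a,\omega-s+Q)$, where $Q\ge\max(a,v)$. Here $Q=\max(a,v)$ if the cell is open and $Q\ge10H$ if it is closed. This gives (iv), and the other sign is symmetric. Part (v) is read directly from the assignments to $Q$.
\end{proof}

\paragraph{Logic and boosters.}
A test $[z>c]$ is represented by a wire of value $D(z-c)$. Open gates implement OR as maximum and NOT as negation. A circuit of value $1$ then gives a wire of value at least $\eta D-O(\Omega)\ge10\Omega$, and a circuit of value $0$ gives at most $-10\Omega$.

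A \emph{booster} of length $J$ with input $v$ is the following sequence of cells, from the top down. First, $J$ gates each add $\omega$ to a wire that starts at $0$, and one more gate negates it. Next comes an amplifier with input $v$. Finally, $J$ gates each add $\omega$ to the wire again. If all these cells are open, the result is $J$ times the mass of the amplifier, up to an error $O(J\eps)$. We subtract $\lfloor JK\mu/2\rfloor$. Since $K\mu\ge C\eps$, the output is
\[
\le-JK\mu/4\quad\text{if }v\ge10\Omega,\qquad\qquad\ge JK\mu/4\quad\text{if }v\le-10\Omega .
\]
For $(J,H)=(J_1,H_1)$ or $(J_2,H_2)$, all the values computed lie in $[-H,H]$, and $JK\mu/4\ge3Y$.

\paragraph{The program.}
The program first sets $P=4D$ and $Q=15H_1$. It then has one \emph{block} for each $k=N,N-1,\dots,1-q$. We define $y_k=P/D$ at the start of block $k$ and $z_k=P/D$ at its end. At the same two points, we define $h_k$ and $f_k$, respectively, as $(15H_1-Q)/D$. After block $k$, the program sends all copies of $Dz_k$ that this block and earlier blocks need. If $k\ge1$, it then performs the \emph{fold}
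\begin{gather*}
Q\gets\max(Q,\,15H_1+\omega-P)+(20k-4)D;\qquad P\gets P-20kD;\\
P\gets\max(P,\omega-P);\qquad P\gets\max(P,\,15H_1-Q).
\end{gather*}

Block $k$ contains a shift by $+7D$ with condition $\Phi_k$. For each $r=1,\dots,R/\eta_0$, it also contains a shift by $+\eta_0D$ with condition $z_k>8+r\eta_0$, and a shift by $-\eta_0D$ with condition $z_k<8-r\eta_0$. Above the shifts, gates evaluate each condition and pass it through a booster to the input of its shift. The wire of a comparison has absolute value at least $10\Omega$, and the correct sign, whenever $z_k$ is at least $\eta_0/2$ from the threshold. So in a fully open block, a shift acts when its condition is true and is idle when its condition is false.

Blocks $k\le0$ use $(J_2,H_2)$ and the constant switch $-20H_2$. Block $0$ also evaluates each $\Sigma_k$ and boosts it to a value $g_k$. One further gate sends all the required copies of $-g_k$. Blocks $k\ge1$ use $(J_1,H_1)$ and have at most $M_1$ cells. In such a block, the $r$th cell from the top has switch $g_k+50rH_1$.

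\paragraph{Correctness.}
Fix a run. The copies of $g_k$ are sent consecutively, so they agree up to $O(\Omega)$ or are all the same infinity. Hence, from the top down, each block consists of open cells, then at most one cell that is neither open nor closed, and then closed cells.

We first bound $P$ by induction along the program. By Lemma~\ref{lem:cell}(i), all gates and amplifiers together change $P$ by $O(M\Omega)$. By (iv), each shift changes it by at most its nominal amount. A fold increases $|P|$ by at most $(20k+4)D+O(\Omega)$, whatever $Q$ is. So $|P|\le Y$ between cells throughout, and Lemma~\ref{lem:cell} applies to every cell.

In blocks $k\ge1$, all inputs are therefore at most $7H_1$. By (v) and the definition of the fold, $Q\in[14H_1,17H_1]$ at the start of each block $k\ge0$, and all $f_k$ and $h_k$ are finite.

We now check the ladder relations. All errors $O(M\Omega)$ are below $\eta_0D$ when $C$ is large. Relations (L1) and (L2) are immediate.

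If all cells of block $k$ are open, the small shifts add up to $D(z_k-8-e(z_k))$, within $3\eta_0D$. The remaining shift contributes $(8-s_k)D$, with $s_k$ as in (L3). So $y_k=s_k+e(z_k)$ within $\eta$. If $k\ge1$, then (v) gives $f_k\ge8H_1/D\ge z_k$. All cells are open when $k\le0$. They are also all open when $\Sigma_k=1$, because then $g_k\le-50(M_1+1)H_1$. This proves (L3).

If $\Sigma_k=0$, then $g_k\ge0$ and all cells of block $k$ are closed. Parts (i), (iv) and (v) give (L4).

Finally, let $k\ge1$ and $\Phi_k=0$. If a shift is not closed, then all cells above it in the block are open, so its input is computed correctly. Hence the shift by $7D$ is idle. The small shifts that are not idle all have the sign of $z_k-8$, and their nominal amounts total at most $(|z_k-8|+\eta_0)D$ in absolute value. By (iv), $z_k-y_k$ lies between $0$ and $z_k-8$, within $\eta$. This is (L5). \qed

\subsection{Proof of Lemma~\ref{lem:game}}

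Fix a $(1-\rho)$-approximate equilibrium $\theta$. The constants hidden in $O(\lambda)$ are absolute. We choose $c_0$, and then $\eps$, as multiples of $\lambda$ large enough to dominate them.

\paragraph{Sources.}
The source of a reader at the bottom of a layer is the preceding layer of the same good. This also holds for the buyer of a wire, because both layers of a send are higher than the layer where the wire is used. The source of an extra reader is the rest of her layer. The source of a constant buyer lies in a top layer and contains its anchor. The sources of $a_1,a_2,a_3$ are $\{a_2\},\{a_3\},\{a_1\}$.

Let $W_i=W_{ij}$ for the good $j$ of the source of $i$. Let $r_i$ be the probability that some member of the source participates, and let $h$ be its height. Every other bid ranked below $i$, on either good, is at most $2\Gamma^{h-1}$. So $\spend_i/\Gamma^h$ lies between $\theta_iW_ir_i$ and $2\theta_iW_ir_i+4/\Gamma$. Since $4/\Gamma\le\rho\beta_i/2$, the equilibrium conditions give
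\begin{equation}\label{eq:basic}
\theta_iW_ir_i\le\beta_i,\qquad\text{and}\qquad\theta_i<\rho\ \Longrightarrow\ \theta_iW_ir_i\ge\rho\beta_i/4 .
\end{equation}
In particular, $\theta_i\ge\rho\beta_i/4$ for every buyer.

We next show that $\theta_i<\rho$ for every buyer. Call a buyer \emph{tiny} if $\theta_i\le2^{-F/2}$. This bound is less than $\rho$, and the probabilities of all tiny buyers sum to at most $1/2$.

\paragraph{Constants and anchors.}
Go down each top layer. A constant buyer has $W_i\ge1/2$ by induction, and $r_i\ge\rho^{11}/4$ because of the anchor. Also $\beta_i\le2^{-F}$. So she is tiny, and a constant buyer for $c$ has signal $c\pm O(\lambda)$.

It follows that $W_{a_1},W_{a_3}\ge1/2$. If $\theta_{a_1}\ge\rho$, then $\theta_{a_2},\theta_{a_3}\le2\rho^9$, and $a_2$ violates the second part of \eqref{eq:basic}. So $\theta_{a_1}<\rho$, and all three anchors have $W_i\ge1/4$. If any anchor had $\theta_i\ge\rho$, the other two would have probabilities at most $4\rho^9<\rho$. One of these two has the other as her source. She would violate \eqref{eq:basic}, since $16\rho^{18}<\rho^{11}/4$. Hence all anchors have $\theta_i<\rho$.

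\paragraph{Readers.}
We consider the readers from the top down, in the order of the positions at which they were created. We show that big readers have $\theta_i<\rho$ and that all other readers are tiny. There are at most $\Omega$ big readers, all on good 1. So the induction hypothesis gives $W_i\ge2^{-\Omega-4}$ on good 1 and $W_i\ge1/8$ on good 2.

The source of a reader who is not big contains a floor or an initial constant. By \eqref{eq:basic}, her probability is at most $2^{-\sigma+F+G}\le2^{-F}$. For the fifth layer of a pulse, the offset cancels against the raised floor of the fourth. In the same way, the buyer of a capped wire has signal at most $O(\lambda)$, because her source contains a constant buyer for $0$.

Now let $i$ be big. Let $i'$ and $i''$ be the readers of the third and second layers of her pulse, and let $\nu$ be the signal of its wire. We claim that
\begin{equation}\label{eq:big}
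\theta_i\le2^{-c_0+O(\lambda)}\bigl(2^{\nu}+2^{-\Omega}\bigr).
\end{equation}
We have $\theta_iW_i\theta_{i'}\le2^{-\sigma-c_0}$. If $\theta_{i'}\ge\rho$, this proves the claim, since $\sigma\ge2\Omega$. Otherwise, \eqref{eq:basic} for $i'$ gives
\[
\theta_i\le2^{\sigma-c_0+O(\lambda)}\,W_{i'}r_{i'}/W_i,\qquad\text{where}\quad r_{i'}\le\theta_{i''}+2^{\nu-\sigma}+2^{-F-\sigma+O(\lambda)} .
\]
Clearly $W_{i'}\le W_i$. Also $W_{i'}\le8W_{i''}$, because $i'$, the buyer of the wire and the floor each participate with probability at most $1/2$. The source of $i''$ contains a constant buyer for $2\Omega$, so $\theta_{i''}W_{i''}\le2^{-\sigma-2\Omega+O(\lambda)}$. Combining these bounds with $W_i\ge2^{-\Omega-4}$ and $F\ge\Omega$ proves \eqref{eq:big}. Since $\nu\le O(\lambda)$, the choice of $c_0$ gives $\theta_i<\rho$. This completes the induction.

\paragraph{The run.}
Define the mass of a pulse with big reader $i$ as $-\log_2(1-\theta_i)$. It lies in $[\theta_i,2\theta_i]\subseteq[0,1]$. Both inequalities in \eqref{eq:basic} now hold for every buyer. The source of a reader has at most three members. So if she has offset $c$ and the largest signal in her source is $V$, then
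\begin{equation}\label{eq:reader}
\nu_i=\omega-V+c\pm O(\lambda)\ \text{ on good 1},\qquad\nu_i=-V+c\pm O(\lambda)\ \text{ on good 2}.
\end{equation}
Here $\omega$ is that of her instruction. The mass of her own pulse, if any, is absorbed in the error.

Suppose that a capped send follows a layer of value at most $-2\Omega$ on good 2. Then its wire has signal at most $-\Omega$, and by \eqref{eq:big} the mass is at most $2^{-\Omega}\le1/\Omega$. Suppose instead that this layer has value at least $0$. Then the wire has signal at least $-O(\lambda)$, and the third layer of the pulse has value at most $\omega+O(\lambda)$. So the big reader has $\theta_i\ge2^{-c_0-O(\lambda)}$. We take this bound as $\mu$.

It remains to remove the floors. Subtract $\sigma-c_0$ from the signals in the fourth layer of each pulse. Then \eqref{eq:reader} holds with $c=0$ for the readers of the fourth and fifth layers, and every reader satisfies $|\nu_i+V|\le G$. There are only $n$ signals, so for some $T\in\{G,2G,\dots,(n+1)G\}$ no signal has absolute value in $(T,T+G]$. Replace the signals above $T$ by $+\infty$ and those below $-T$ by $-\infty$.

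This map commutes with maxima. It sends all floors to $-\infty$ and leaves the other constant buyers' signals unchanged. It also preserves \eqref{eq:reader}, because by the choice of $T$ the quantities $\nu_i$ and $V$ either both stay finite or become opposite infinities. Since $T\ge2\Omega$, the mass conditions are preserved too.

Up to an error $O(\lambda)$, a layer with offset $c$ and extra signal $u$ now performs $P\gets\max(\omega-P+c,u)$ on good 1, or $Q\gets\max(-Q+c,u)$ on good 2. Here $u=-\infty$ if there is no extra member. Composing the at most six layers of an instruction, as listed in Section~\ref{sec:game}, gives that instruction with error at most $\eps$. \qed

\end{document}
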